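\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Lb}{{\mathbb L}}
\newcommand{\Mb}{{\mathbb M}}
\newcommand{\Ub}{{\mathbb U}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\GL}{{\mathsf{GL}}}
\newcommand{\Aut}{{\mathsf{Aut}}}
\newcommand{\End}{{\mathcal End}}
\newcommand{\id}{{\rm id}}
\newcommand{\spe}{{\rm sp}}
\newcommand{\ch}{{\rm ch}}

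\begin{document}

\title[Cartier descent and privileged local systems]{Cartier descent and the $p$-curvature conjecture for privileged local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Groechenig proved the Grothendieck-Katz conjecture for privileged local systems on smooth quasi-projective complex varieties. We give a proof which uses neither crystals nor Higgs bundles. The Cartier descents of an irreducible connection with vanishing $p$-curvatures on a projective variety form a bounded family of stable bundles. A generic point of this family is a unitary local system, and the theorem of Deligne-Illusie computes its Betti numbers. In the privileged case, every Galois conjugate of the given local system arises in this way.
\end{abstract}

\maketitle

\section{Introduction}

Let $(E,\nabla)$ be an integrable algebraic connection on a smooth quasi-projective complex variety $X$. According to the Grothendieck-Katz conjecture, its monodromy should be finite as soon as almost all of its $p$-curvatures vanish. Katz proved this for Gauss-Manin connections \cite{Kat72}, by showing that the monodromy preserves both a lattice and a positive definite hermitian form. Later he treated rigid local systems on open subsets of $\mathbb P^1$, as a consequence of their classification by middle convolution \cite[Theorem~9.4.1]{Kat96}.

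In higher dimension, Esnault and Groechenig showed that cohomologically rigid local systems are integral \cite{EG18}, and that on a projective variety rigid connections with vanishing $p$-curvatures are unitary \cite{EG20}. Finiteness requires the unitarity of all Galois conjugates. They obtained it in \cite{EG26} for {\it privileged} local systems, those which are singled out by their local monodromies, possibly their determinant, and the dimension of the tangent space to the Betti moduli space. This class contains Katz's local systems and, by an example of Meng and Wu \cite{MW26}, some non-rigid ones.

The proof of unitarity in \cite{EG26} has two parts. On the complex side, the $\C^\times$-action on equivariant Higgs bundles on a Kawamata cover shows that each conjugate underlies a variation of Hodge structure. On the $p$-adic side, the conjugates are spread out in moduli stacks of logarithmic connections, and the crystalline Frobenius over the Witt vectors is shown to permute them as the Galois group does. Comparing the two forces the Hodge filtrations to be trivial.

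In this note we replace both parts by one construction. Rather than study the connection attached to a Galois conjugate, we {\it construct a unitary local system and then recognize it}. Suppose that $X$ is projective. Modulo $p$, Cartier descent writes $E$ as $F^*B_p$, with $B_p$ stable. These bundles lie in a single Quot scheme. A generic point of their closure is a stable bundle $B$ in characteristic zero, which comes from a unitary local system $\Ub$. For suitable $p$ one then has
\[
h^1_{dR}(\End(E))=h^1(\End(B_p))+h^0(\End(B_p)\otimes\Omega^1)=h^1(\End(\Ub)),
\]
by Deligne-Illusie on the left and by Hodge theory on the right. If the local system is privileged, $\Ub$ has to be one of its conjugates, and the congruence class of $p$ decides which one. The construction itself, Theorem~\ref{thm:unitary}, needs no privilege or rigidity.

The boundary is removed once, at the outset (Lemma~\ref{lem:boundary}). After this, local monodromies, determinant and tangent dimension are all Betti numbers on smooth projective varieties, and we treat them together. No logarithmic extension, tame fundamental group or intersection cohomology occurs. This also shortens the proof of integrality, which is omitted in \cite{EG26} and given here in full. As in {\it loc.~cit.}, it rests on the $\ell$-adic companions of Lafforgue and Drinfeld.

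Several ideas are borrowed. That Frobenius descent at $p$ should realize the inverse of the Galois element $\zeta\mapsto\zeta^p$ is the insight of \cite{EG26}. The integrality argument is that of \cite{EG18}, which builds on \cite[Theorem~4]{Sim92}. Trading an orbifold for a variety by means of Serre's construction \cite{Ser58} is a well-known device, compare \cite{dJEG25}. Our boundedness argument is Raynaud's proof of Kodaira vanishing \cite{DI87}, in the form given to it for vector bundles by Arapura \cite{Ara04}. Frobenius descents at infinitely many primes were studied in \cite{BK08} and \cite{EK18}.

\section{Privileged local systems}\label{sec:priv}

Varieties are connected, and we identify a local system with its monodromy representation. Let $X$ be a smooth quasi-projective complex variety and $\bar X$ a smooth projective compactification whose boundary $D=\bigcup_{i\in I}D_i$ is a strict normal crossings divisor, possibly empty. Put $\pi=\pi_1(X)$ and let $\gamma_i\in\pi$ be a loop around $D_i$.

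\subsection{The definition}
For a complex representation $M$ of $\pi$ set
\[
H^1_{\rm par}(\pi,M)={\rm Ker}\Big(H^1(\pi,M)\to\bigoplus_{i\in I}H^1(\langle\gamma_i\rangle,M)\Big).
\]
Fix quasi-unipotent conjugacy classes $[R_i]\subset\GL_r(\C)$ and a torsion character $\delta$ of $\pi$. The moduli space of irreducible local systems with local monodromies $[R_i]$ has tangent space $H^1_{\rm par}(\pi,\End(\Lb))$ at $\Lb$, see \cite[Proposition~2.3]{EG18} and its proof. Fixing the determinant replaces $\End$ by its trace free part, which lowers the dimension by a constant independent of $\Lb$. So \cite[Definition~2.2]{EG26} reads as follows.

\begin{defn}
Let $\Lb$ be irreducible of rank $r$ with local monodromies $[R_i]$, respectively with local monodromies $[R_i]$ and determinant $\delta$. It is {\it privileged} with respect to $[R_i]$, respectively $([R_i],\delta)$, if every $\Lb'$ with these same properties and with
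\[
\dim H^1_{\rm par}(\pi,\End(\Lb'))=\dim H^1_{\rm par}(\pi,\End(\Lb))
\]
is isomorphic to $\Lb$.
\end{defn}

\subsection{Removing the boundary}
We use Selberg's lemma: a finitely generated subgroup of $\GL_r(\C)$ has a torsion free normal subgroup of finite index. We also use that every finite group acts freely on some simply connected smooth projective surface \cite[Proposition~15]{Ser58}.

\begin{lem}\label{lem:boundary}
Let $\rho\colon\pi\to\GL_r(\C)$ be a representation such that the $\rho(\gamma_i)$ have finite order. There are a smooth projective variety $Z$, a dense open $Z^\circ\subset Z$ and a dominant morphism $g\colon Z^\circ\to X$ inducing $\pi_1(Z^\circ)\cong\pi$, such that the quotient $\Gamma=\pi_1(Z)$ of $\pi$ has the following properties.
\begin{itemize}
\item[1)] $\rho$ factors through $\Gamma$.
\item[2)] For each $i$ there is a morphism $f_i\colon Z_i\to Z$, with $Z_i$ smooth projective and $\pi_1(Z_i)$ finite cyclic, which sends a generator to a conjugate of $\gamma_i$.
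\item[3)] $H^1(\Gamma,M)=H^1_{\rm par}(\pi,M)$ for every complex representation $M$ of $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a normal subgroup $N\subset\pi$ of finite index with $\rho(N)$ torsion free. Let $Y\to X$ be the corresponding \'etale cover, with group $G=\pi/N$. An equivariant resolution of the normalization of $\bar X$ in $Y$ is a smooth projective $G$-compactification $\bar Y$ of $Y$ which maps to $\bar X$. Let $P$ be a simply connected smooth projective surface with a free $G$-action, and put
\[
Z=(\bar Y\times P)/G,\qquad Z^\circ=(Y\times P)/G.
\]
The projection $g\colon Z^\circ\to X$ is a fibre bundle with fibre $P$. Hence $\pi_1(Z^\circ)=\pi$.

The kernel of $\pi\to\Gamma$ is normally generated by small loops $\epsilon$ around the divisorial components of $Z\setminus Z^\circ$. Such a loop bounds a small disc in $Z$. The disc lifts to the \'etale cover $\bar Y\times P$, so $\epsilon\in N$. It maps into a coordinate polydisc of $\bar X$, so $\epsilon$ is a product of powers of commuting conjugates of the $\gamma_i$. Thus {\it $\epsilon$ has finite order in any representation in which all the $\gamma_i$ have finite order}. As $\rho(N)$ is torsion free, $\rho(\epsilon)=1$. This proves 1).

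Let $\Delta$ be a small disc on an algebraic curve meeting $D_i$ transversally at a general point, and $\Delta^*$ the punctured disc. A component $\tilde\Delta^*$ of the preimage of $\Delta^*$ in $Y$ is a punctured disc. Its stabilizer $G_i\subset G$ is generated by a conjugate of the image of $\gamma_i$. By properness, the inclusion extends to a $G_i$-equivariant map $\tilde\Delta\to\bar Y$. Consider
\[
(\tilde\Delta^*\times P)/G_i\ \subset\ (\tilde\Delta\times P)/G_i\ \longrightarrow\ Z.
\]
The first space is $g^{-1}(\Delta^*)$. Its fundamental group is generated by a conjugate of $\gamma_i$ and surjects onto that of the second space. The latter retracts by deformation onto $Z_i=(\{0\}\times P)/G_i$, whose fundamental group is $G_i$. This proves 2).

The inflation $H^1(\Gamma,M)\to H^1(\pi,M)$ is injective. It lands in $H^1_{\rm par}$ because, by 2), the $\gamma_i$ have finite order in $\Gamma$. Conversely, a class in $H^1_{\rm par}$ is an extension $0\to M\to M'\to\C\to0$ of $\pi$-modules which splits over each $\langle\gamma_i\rangle$. The $\gamma_i$, hence also the loops $\epsilon$, then act on $M'$ with finite order. As the $\epsilon$ act unipotently, they act trivially. So $M'$ is a $\Gamma$-module, which proves 3).
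\end{proof}

\subsection{Privileged local systems and Betti numbers}
Let $Z$ be any smooth projective complex variety of dimension $d\ge1$, and $\Gamma=\pi_1(Z)$.

\begin{defn}
A {\it test} on $Z$ is a triple $T=(f,\Phi,\chi)$. Here $f\colon V\to Z$ is a morphism from a smooth projective variety, $\Phi$ is an operation built from tensor products, duals and exterior powers, and $\chi\colon\pi_1(V)\to\C^\times$ is a torsion character. For a local system $\Lb$ on $Z$ and a finite set $\sT$ of tests we put
\[
T(\Lb)=\Phi(f^*\Lb)\otimes\chi,\qquad b_\sT(\Lb)=\big(\dim H^j(V,T(\Lb))\big)_{T\in\sT,\ j\ge0}.
\]
We say that $\Lb$ is {\it characterized by $\sT$} if it is irreducible and if every irreducible $\Lb'$ of the same rank with $b_\sT(\Lb')=b_\sT(\Lb)$ is isomorphic to $\Lb$.
\end{defn}

\begin{prop}\label{prop:char}
Let $\Lb$ be privileged on $X$, with $[R_i]$ of finite order. Then the local system which it defines on the variety $Z$ of Lemma~\ref{lem:boundary} is characterized by a finite set of tests.
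\end{prop}

\begin{proof}
Let $\Lb'$ be an irreducible representation of $\Gamma$, hence of $\pi$. In degree $0$, the tests $(f_i,\id,\chi)$, where $\chi$ runs through the characters of $\pi_1(Z_i)$, determine $f_i^*\Lb'$. By Lemma~\ref{lem:boundary}~2) they determine the local monodromies of $\Lb'$. In degree $1$, the test $(\id,\End,1)$ gives $\dim H^1_{\rm par}(\pi,\End(\Lb'))$ by Lemma~\ref{lem:boundary}~3). If the determinant is prescribed, we add $(\id,\det,\delta^{-1})$, which in degree $0$ detects whether $\det\Lb'=\delta$.
\end{proof}

Given a field isomorphism $\iota\colon\C\to C$, we write $\Lb^\iota$, $T^\iota$, $\sT^\iota$ for the objects obtained by applying $\iota$ to the monodromy matrices and to the characters $\chi$. The varieties are unchanged, and $b_{\sT^\iota}(\Lb^\iota)=b_\sT(\Lb)$. So if $\Lb$ is characterized by $\sT$ and $\Mb$ is an irreducible $C$-local system of the same rank, then
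\begin{equation}\label{eq:recognize}
b_{\sT^\iota}(\Mb)=b_\sT(\Lb)\quad\Longrightarrow\quad\Mb\cong\Lb^\iota.
\end{equation}
We shall apply this twice: with $C=\bar\Q_\ell$ and $\Mb$ an $\ell$-adic sheaf, and with $C=\C$ and $\Mb$ unitary.

By a {\it model} of $(Z,\sT)$ we mean a spreading out of $Z$ and of the maps $f\colon V\to Z$ to smooth projective schemes with geometrically connected fibres over $S={\rm Spec}(A)$, where $A\subset\C$ is a smooth $\Z$-algebra. Every non-empty open of $S$ has closed points of every large characteristic.

\subsection{Betti numbers and integrality}
We recall the results on $\ell$-adic sheaves which we need.

\begin{fact}[{\cite[X]{SGA1}, \cite[XI, XVI]{SGA4}}]\label{fact:sp}
Let $\bar s$ be a geometric point above a closed point $s\in S$ of characteristic $p$. There is a specialization map $\spe\colon\Gamma\to\pi_1^{\text{\'et}}(Z_{\bar s})$, which has dense image and induces an isomorphism on prime to $p$ completions. For $\ell\ne p$, the functor $\spe^*$ preserves the cohomology of lisse $\bar\Q_\ell$-sheaves. The same holds for each $V$, compatibly with $f$.
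\end{fact}

\begin{fact}\label{fact:ladic}
On a smooth projective geometrically connected variety over a finite field of characteristic $p$, and for primes $\ell,\ell'\neq p$, the following holds.
\begin{itemize}
\item[1)] An irreducible lisse $\bar\Q_{\ell'}$-sheaf on the geometric fibre which is isomorphic to its Frobenius conjugate descends to a lisse sheaf with determinant of finite order \cite[1.3.4, 1.3.14]{Del80}.
\item[2)] An irreducible lisse $\bar\Q_{\ell'}$-sheaf $\sF$ with determinant of finite order is pure of weight $0$. For each field isomorphism $\tau\colon\bar\Q_{\ell'}\to\bar\Q_\ell$ it has a {\it $\tau$-companion}: a semi-simple lisse $\bar\Q_\ell$-sheaf whose Frobenius eigenvalues at closed points are the images under $\tau$ of those of $\sF$ (\cite[VII.6, VII.7]{Laf02}, \cite{Del12}, \cite[Theorem~1.1]{Dri12}).
\item[3)] The geometric $H^j$ of a lisse sheaf which is pure of weight $0$ is pure of weight $j$ \cite[3.3.6]{Del80}.
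\end{itemize}
\end{fact}

\begin{thm}\label{thm:int}
Let $\Lb$ be characterized by $\sT$. Then for every prime $\ell$ and every isomorphism $\iota\colon\C\to\bar\Q_\ell$, the monodromy eigenvalues of $\Lb^\iota$ are $\ell$-adic units.
\end{thm}

\begin{proof}
Let $r$ be the rank. We may assume that $\sT$ contains $(\id,\End,1)$. As $\Gamma$ is finitely generated, Noether normalization shows that the entries of the monodromy matrices lie in a finite extension of a polynomial ring $\Z[1/m][t_1,\dots,t_k]\subset\C$. Take a prime $\ell'\nmid m\ell$ and an isomorphism $\iota'\colon\C\to\bar\Q_{\ell'}$ sending the $t_j$ into $\Z_{\ell'}$. Then $\Lb^{\iota'}$ has values in $\GL_r(\Lambda)$, where $\Lambda$ is the ring of integers of a finite extension of $\Q_{\ell'}$.

Only finitely many primes divide the order of the profinite group $\GL_r(\Lambda)$. Choose a closed point $s$ of the base of a model whose characteristic is prime to this order, to $\ell$ and to the orders of the $\chi$. By Fact~\ref{fact:sp}, $\Lb^{\iota'}=\spe^*\bar\sF$ for a lisse sheaf $\bar\sF$ on $Z_{\bar s}$, and each $\chi$ comes from $V_{\bar s}$. After a finite extension of $k(s)$, each $\chi$ comes from a torsion character on $V_s$, which we fix.

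Let $\phi\in{\rm Gal}(\bar s/s)$ be the Frobenius. The tests are now defined over $k(s)$, so $T^{\iota'}(\phi^*\bar\sF)\cong\phi^*T^{\iota'}(\bar\sF)$ has the same Betti numbers as $T^{\iota'}(\bar\sF)$. By \eqref{eq:recognize} and Fact~\ref{fact:sp}, $\phi^*\bar\sF\cong\bar\sF$. Thus $\bar\sF$ descends to a sheaf $\sF$ on $Z_s$ with determinant of finite order. Let $\sG$ be its companion for $\tau=\iota\circ\iota'^{-1}$, and $\bar\sG$ the restriction of $\sG$ to $Z_{\bar s}$.

For $T\in\sT$, the sheaves $T^{\iota'}(\sF)$ and $T^\iota(\sG)$ on $V_s$ are pure of weight $0$, and their $L$-functions correspond under $\tau$. By Fact~\ref{fact:ladic}~3) there is no cancellation in Grothendieck's formula for these $L$-functions, so $\dim H^j$ is the number of reciprocal zeros or poles of weight $j$. Hence
\[
b_{\sT^\iota}(\spe^*\bar\sG)=b_\sT(\Lb).
\]
In particular $\bar\sG$ has only scalar endomorphisms. It is semi-simple, being the restriction of a semi-simple representation to a normal subgroup, so it is irreducible. By \eqref{eq:recognize}, $\Lb^\iota\cong\spe^*\bar\sG$. The monodromy of $\Lb^\iota$ therefore lies in a compact subgroup of $\GL_r(\bar\Q_\ell)$.
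\end{proof}

\section{The $p$-curvature conjecture}

An integrable algebraic connection has {\it vanishing $p$-curvatures} if, after spreading out over a finitely generated ring $A\subset\C$, its $p$-curvature is zero at all closed points of a dense open of ${\rm Spec}(A)$. This does not depend on the spreading out and is preserved by pullback. The statement to be proved is the following.

\begin{thm}[Main Theorem, {\cite[Theorem~3.1]{EG26}}]\label{thm:main}
Let $X$ be a smooth quasi-projective complex variety of any dimension, let the $[R_i]$ be quasi-unipotent and let $\delta$ be a torsion character. Let $(E,\nabla)$ be an integrable connection on $X$ whose local system $\Lb$ is privileged with respect to $[R_i]$, respectively $([R_i],\delta)$. If $(E,\nabla)$ has vanishing $p$-curvatures, then $\Lb$ has finite monodromy.
\end{thm}

The proof is in Section~\ref{sec:proof}. The behaviour at infinity is controlled by a theorem of Katz.

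\begin{fact}[{\cite[Theorem~13.0]{Kat70}, \cite[Theorem~8.1]{Kat82}}]\label{fact:katz}
A connection with vanishing $p$-curvatures is regular singular, and its local monodromies have finite order.
\end{fact}

\section{Galois action on the coefficients and Cartier descent}\label{sec:cartier}

\subsection{Two Hodge decompositions}
For a vector bundle $M$ on a smooth projective variety $V$ over a field, put
\[
h^j_{\rm Hdg}(M)=\sum_{a+c=j}\dim H^c(V,M\otimes\Omega^a_V).
\]
Stability always means slope stability with respect to a fixed ample class $H$.

\begin{fact}\label{fact:p}
Let $V$ be smooth projective over a finite field $k$ of characteristic $p$, with absolute Frobenius $F$.
\begin{itemize}
\item[1)] (Cartier, see \cite[Theorem~5.1]{Kat70}.) A vector bundle with an integrable connection of $p$-curvature zero is of the form $(F^*M,\nabla^{\rm can})$. Here $M$ is a vector bundle and $\nabla^{\rm can}$ is the connection for which the sections coming from $M$ are flat.
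\item[2)] (\cite[2.1, 2.3]{DI87}.) If $p>\dim V$ and $V$ lifts to $W_2(k)$, then $F_*\Omega_V^\bullet\cong\bigoplus_a\Omega_V^a[-a]$ in the derived category of $\sO_V$-modules.
\end{itemize}
\end{fact}

Tensoring 2) with $M$ and using the projection formula, we obtain
\begin{equation}\label{eq:DI}
\dim H^j_{dR}(V,(F^*M,\nabla^{\rm can}))=h^j_{\rm Hdg}(M).
\end{equation}

\begin{fact}\label{fact:C}
Let $V$ be smooth projective of dimension $d$ over $\C$.
\begin{itemize}
\item[1)] (\cite{NS65}, \cite{Don87}, \cite{UY86}.) A stable vector bundle with $\ch_1\cdot H^{d-1}=0$ and, if $d\geq 2$, with $\ch_2\cdot H^{d-2}=0$ is isomorphic to $\Ub\otimes\sO$ for an irreducible unitary local system $\Ub$.
\item[2)] (Hodge decomposition, see e.g. \cite[Section~2]{Sim92}.) For every unitary local system $\Ub$ one has $\dim H^j(V,\Ub)=h^j_{\rm Hdg}(\Ub\otimes\sO)$.
\end{itemize}
\end{fact}

\subsection{Good models}\label{ss:models}
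Let $Z$ be smooth projective of dimension $d\geq1$, with a very ample $\sO(1)$ of class $H$. Let $\Lb$ be an irreducible local system of rank $r$ on $Z$, with connection $(E,\nabla)$, and let $\sT$ be a finite set of tests. Fix $n\geq 1$ such that $\chi^n=1$ for all $\chi$ occurring in $\sT$, and let $(L_\chi,\nabla)$ be the rank one connection of $\chi$.

We choose a model over which $\sO(1)$, these connections and flat trivializations of the $L_\chi^{\otimes n}$ are defined. After shrinking $S$, every closed point $s$, of characteristic $p$ say, satisfies the following conditions.
\begin{itemize}
\item[a)] For $T\in\sT$, the de Rham cohomology of $\Phi(f^*E_s)\otimes L_{\chi,s}$ has the same dimensions as $H^\bullet(V,T(\Lb))$.
\item[b)] The prime $p$ exceeds the dimensions of $Z$ and of all the $V$, and $H^c(Z_s,E_s\otimes\Omega^a(m))=0$ for all $a\geq 0$, $c>0$ and $m\ge p$.
\item[c)] $E_{\bar s}$ has no $\nabla$-invariant subsheaf of degree $\ge0$ and of rank strictly between $0$ and $r$.
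\end{itemize}
Condition a) is generic base change. Condition b) follows from Serre vanishing on $Z_S$ and base change, after inverting finitely many primes.

Condition c) is the usual openness of stability, whose proof we recall. It suffices to consider saturated subsheaves. By Grothendieck's boundedness lemma \cite[\S2]{Gro61}, the torsion free quotients of degree $\le0$ of the geometric fibres of $E_S$ have only finitely many Hilbert polynomials. Take the relative Quot schemes for those of rank strictly between $0$ and $r$. There, invariance of the kernel $K$ is the vanishing of the $\sO$-linear map $K\to(E/K)\otimes\Omega^1$, which is a closed condition. The image of this locus in $S$ is closed. It misses the generic point because $\Lb$ is irreducible, and we remove it.

\subsection{The unitary local system}

\begin{thm}\label{thm:unitary}
Let $\Lb$ be an irreducible local system of rank $r$ on $Z$ whose connection has vanishing $p$-curvatures. For every finite set of tests $\sT$ and every $\sigma\in\Aut(\C)$, there is an irreducible unitary local system $\Ub$ of rank $r$ with
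\[
b_{\sT^\sigma}(\Ub)=b_\sT(\Lb).
\]
\end{thm}

\begin{proof}
Take a model as in Section~\ref{ss:models}. Choose $e\geq 1$ such that $\sigma$ acts on $\mu_n$ by $\zeta\mapsto\zeta^e$, so that $\chi^\sigma=\chi^e$. For a vector bundle $B$ on a fibre of $Z_S$ we accordingly write $T^\sigma(B)=\Phi(f^*B)\otimes L_\chi^{\otimes e}$.

Let $\Sigma$ be the set of closed points of $S$ at which the $p$-curvature vanishes and $pe\equiv1$ mod $n$. It is dense by Dirichlet's theorem. For $s\in\Sigma$ write
\[
(E_s,\nabla)=(F^*B_s,\nabla^{\rm can}).
\]
As $S$ is smooth over $\Z$, the varieties $Z_s$ and $V_s$ lift to $W_2(k(s))$, so \eqref{eq:DI} applies to them.

\smallskip
{\it Step 1: Hodge numbers.} The $p$-th tensor power of any rank one connection $(L,\nabla)$ in characteristic $p$ is $(F^*L,\nabla^{\rm can})$, because $p$-th powers of local sections are flat. As $pe\equiv 1$ mod $n$, this gives $(F^*L_{\chi,s}^{\otimes e},\nabla^{\rm can})\cong(L_{\chi,s},\nabla)$. Frobenius pullback commutes with $f^*$ and $\Phi$. Hence $F^*T^\sigma(B_s)\cong\Phi(f^*E_s)\otimes L_{\chi,s}$ as connections. By \eqref{eq:DI} and a),
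\begin{equation}\label{eq:hodge}
h^j_{\rm Hdg}(T^\sigma(B_s))=\dim H^j(V,T(\Lb))\qquad(T\in\sT,\ j\ge0).
\end{equation}

\smallskip
{\it Step 2: Chern numbers and stability.} Let $k\ge1$ and let $\alpha$ be a polynomial of degree $d-k$ in $H$ and the Chern classes of the tangent bundle. Chern numbers are constant in families and $E$ is flat, so
\begin{equation}\label{eq:chern}
p^k\,\ch_k(B_s)\cdot\alpha=\ch_k(E_s)\cdot\alpha=\ch_k(E)\cdot\alpha=0.
\end{equation}
In particular $B_s$ has degree $0$. A subsheaf $B'\subset B_{\bar s}$ gives a $\nabla$-invariant subsheaf $F^*B'\subset E_{\bar s}$ of the same rank and of degree $p\deg B'$. So $B_{\bar s}$ is stable by c).

\smallskip
{\it Step 3: boundedness.} Let $m\ge1$. By b), the terms of the de Rham complex of $F^*(B_s(m))=E_s(pm)$ have no higher cohomology. Its hypercohomology thus vanishes in degrees $>d$, and \eqref{eq:DI} yields
\[
H^c(Z_s,B_s\otimes\Omega^d(m))=0\qquad(c>0,\ m\ge1).
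\]
By Castelnuovo-Mumford regularity, $B_s\otimes\Omega^d(d+1)$ is globally generated. It has no higher cohomology, and by \eqref{eq:chern} and Riemann-Roch its Hilbert polynomial does not depend on $s$. So it is a quotient of $\sO^{\oplus\nu}$ with $\nu$ independent of $s$.

Let $Q$ be the open subscheme of locally free quotients in the corresponding relative Quot scheme. It is of finite type over $S$. Untwisting the universal quotient gives a vector bundle $\mathcal B$ on $Z_S\times_SQ$, and each $B_s$ is the fibre of $\mathcal B$ at a point $q_s\in Q(k(s))$ above $s$.

\smallskip
{\it Step 4: return to characteristic zero.} Since $\Sigma$ is dense, the Zariski closure of $\{q_s\}_{s\in\Sigma}$ has an irreducible component $Q'$ which dominates $S$. The $q_s$ lying in $Q'$ are dense in it. Embed the function field of $Q'$ in $\C$ over $A$. The fibre of $\mathcal B$ at this complex point is a vector bundle $B$ of rank $r$ on $Z$. By semicontinuity there is a point $q_s\in Q'$ with
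\begin{equation}\label{eq:generic}
h^j_{\rm Hdg}(T^\sigma(B))=h^j_{\rm Hdg}(T^\sigma(B_s))\qquad(T\in\sT,\ j\ge0).
\end{equation}
The bundle $B$ has the same Chern numbers as $B_s$. It is stable, since by properness of relative Quot schemes a destabilizing quotient would specialize to one of $B_{\bar s}$. By \eqref{eq:chern} and Fact~\ref{fact:C}~1), $B\cong\Ub\otimes\sO$ with $\Ub$ irreducible and unitary. Then $T^\sigma(\Ub)$ is unitary, with underlying bundle $T^\sigma(B)$. Fact~\ref{fact:C}~2), \eqref{eq:generic} and \eqref{eq:hodge} give
\[
\dim H^j(V,T^\sigma(\Ub))=h^j_{\rm Hdg}(T^\sigma(B))=\dim H^j(V,T(\Lb)).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:unitary}
If in addition $\Lb$ is characterized by $\sT$, then $\Lb^\sigma$ is unitary for all $\sigma\in\Aut(\C)$.
\end{cor}

\begin{proof}
By \eqref{eq:recognize}, $\Ub\cong\Lb^\sigma$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

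\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:katz}, $(E,\nabla)$ is regular singular and the $[R_i]$ have finite order. Lemma~\ref{lem:boundary} provides a smooth projective $Z$ and a local system $\Lb_Z$ on it with the same monodromy group as $\Lb$. By Proposition~\ref{prop:char}, $\Lb_Z$ is characterized by a finite set of tests.

Let $(E_Z,\nabla)$ be the connection of $\Lb_Z$. Its restriction to $Z^\circ$ and $g^*(E,\nabla)$ are regular singular with the same monodromy, so they are isomorphic \cite[II.5.9]{Del70}. The $p$-curvature is a map of vector bundles, so its vanishing can be checked on a dense open. Hence $(E_Z,\nabla)$ has vanishing $p$-curvatures. By Corollary~\ref{cor:unitary} and Theorem~\ref{thm:int}, $\Lb_Z$ satisfies the assumptions of the classical Lemma~\ref{lem:finite} below.
\end{proof}

\begin{lem}[Kronecker's criterion for finiteness]\label{lem:finite}
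Let $\rho\colon\Gamma\to\GL_r(\C)$ be a representation of a finitely generated group. Assume that $\rho^\sigma$ is unitary for all $\sigma\in\Aut(\C)$, and that the eigenvalues of $\rho^\iota$ are $\ell$-adic units for all $\ell$ and all isomorphisms $\iota\colon\C\to\bar\Q_\ell$. Then $\rho(\Gamma)$ is finite.
\end{lem}

\begin{proof}
Let $\lambda$ be an eigenvalue of $\rho(\gamma)$. Its orbit under $\Aut(\C)$ lies on the unit circle, so $\lambda$ is algebraic. It is a unit at all finite places, hence a root of unity by Kronecker's theorem. Being unitary, $\rho(\gamma)$ is diagonalizable, so it has finite order. Thus $\rho(\Gamma)$ is a torsion group, and it is finite by Selberg's lemma.
\end{proof}

\section{Variant}

On a projective variety, the argument allows arbitrary tests and needs fewer primes than the conjecture provides.

\begin{thm}
Let $\Lb$ be a local system on a smooth projective $Z$, characterized by a finite set of tests whose characters have order dividing $n$. Spread out its connection over $S$. Assume that for each $u\in(\Z/n)^\times$, the closed points of characteristic $p\equiv u$ mod $n$ at which the $p$-curvature vanishes are dense in $S$. Then $\Lb$ has finite monodromy.
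\end{thm}

\begin{proof}
By Chevalley's theorem the assumption persists when $A$ is enlarged. The proof of Theorem~\ref{thm:unitary} uses the $p$-curvatures only through the density of $\Sigma$, and Theorem~\ref{thm:int} does not use them. So Lemma~\ref{lem:finite} applies as before.
\end{proof}

For instance, let $\Lb$ be privileged with trivial determinant on a smooth projective variety, and suppose that the variety and the connection are defined over a number field. Then we may take $n=1$, and the monodromy is finite as soon as the $p$-curvature vanishes at infinitely many primes.

\begin{thebibliography}{dJEG25}

\bibitem[Ara04]{Ara04} Arapura, D.: {\it Frobenius amplitude and strong vanishing theorems for vector bundles}, with an appendix by D. Keeler, Duke Math. J. {\bf 121} (2004), 231--267.

\bibitem[BK08]{BK08} Brenner, H., Kaid, A.: {\it On deep Frobenius descent and flat bundles}, Math. Res. Lett. {\bf 15} (2008), 1101--1115.

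\bibitem[dJEG25]{dJEG25} de Jong, J., Esnault, H., Groechenig, M.: {\it Rigid non-cohomologically rigid local systems}, 2025 (preprint version 2022).

\bibitem[Del70]{Del70} Deligne, P.: {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Mathematics {\bf 163} (1970).

\bibitem[Del80]{Del80} Deligne, P.: {\it La conjecture de Weil, II}, Publ. math. I.H.\'E.S. {\bf 52} (1980), 137--252.

\bibitem[Del12]{Del12} Deligne, P.: {\it Finitude de l'extension de $\Q$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie}, Mosc. Math. J. {\bf 12} (2012), 497--514.

\bibitem[DI87]{DI87} Deligne, P., Illusie, L.: {\it Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. math. {\bf 89} (1987), 247--270.

\bibitem[Don87]{Don87} Donaldson, S.: {\it Infinite determinants, stable bundles and curvature}, Duke Math. J. {\bf 54} (1987), 231--247.

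\bibitem[Dri12]{Dri12} Drinfeld, V.: {\it On a conjecture of Deligne}, Mosc. Math. J. {\bf 12} (2012), 515--542.

\bibitem[EG18]{EG18} Esnault, H., Groechenig, M.: {\it Cohomologically rigid local systems and integrality}, Selecta Math. {\bf 24} (2018), 4279--4292.

\bibitem[EG20]{EG20} Esnault, H., Groechenig, M.: {\it Rigid connections and $F$-isocrystals}, Acta Math. {\bf 225} (2020), 103--158.

\bibitem[EG26]{EG26} Esnault, H., Groechenig, M.: {\it The Grothendieck-Katz Conjecture for privileged local systems}, arXiv:2606.16873.

\bibitem[EK18]{EK18} Esnault, H., Kisin, M.: {\it $D$-modules and finite monodromy}, Selecta Math. {\bf 24} (2018), 145--155.

\bibitem[Gro61]{Gro61} Grothendieck, A.: {\it Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, exp. {\bf 221} (1961).

\bibitem[Kat70]{Kat70} Katz, N.: {\it Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. math. I.H.\'E.S. {\bf 39} (1970), 175--232.

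\bibitem[Kat72]{Kat72} Katz, N.: {\it Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. math. {\bf 18} (1972), 1--118.

\bibitem[Kat82]{Kat82} Katz, N.: {\it A conjecture in the arithmetic theory of differential equations}, Bull. S.M.F. {\bf 110} (1982), 203--239.

\bibitem[Kat96]{Kat96} Katz, N.: {\it Rigid local systems}, Ann. of Math. Stud. {\bf 139}, Princeton University Press, 1996.

\bibitem[Laf02]{Laf02} Lafforgue, L.: {\it Chtoucas de Drinfeld et correspondance de Langlands}, Invent. math. {\bf 147} (2002), 1--241.

\bibitem[MW26]{MW26} Meng, J., Wu, C.: {\it Privileged ${\rm SL}_3$-local systems are motivic}, arXiv:2610.17173.

\bibitem[NS65]{NS65} Narasimhan, M. S., Seshadri, C. S.: {\it Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. {\bf 82} (1965), 540--567.

\bibitem[Ser58]{Ser58} Serre, J.-P.: {\it Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico (1958), 24--53.

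\bibitem[SGA1]{SGA1} Grothendieck, A.: {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics {\bf 224} (1971).

\bibitem[SGA4]{SGA4} Artin, M., Grothendieck, A., Verdier, J.-L.: {\it Th\'eorie des topos et cohomologie \'etale des sch\'emas, tome 3}, Lecture Notes in Mathematics {\bf 305} (1973).

\bibitem[Sim92]{Sim92} Simpson, C.: {\it Higgs bundles and local systems}, Publ. math. I.H.\'E.S. {\bf 75} (1992), 5--95.

\bibitem[UY86]{UY86} Uhlenbeck, K., Yau, S.-T.: {\it On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. {\bf 39} (1986), S257--S293.

\end{thebibliography}
\end{document}
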